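# Near-Linear Intersection Reporting for Fat Triangles in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ triangles in $\mathbb R^3$ whose angles are bounded from below, and whose sizes, positions and orientations are arbitrary.

We compute their intersection graph in expected time $O((n+k+t)\,n^\varepsilon)$ for any fixed $\varepsilon>0$, where $k$ pairs and $t$ triples have a common point. In general position, this is near-linear in the size of the arrangement. Pairwise disjointness is decided in expected time $O(n^{1+\varepsilon})$. The best previous bound we know of has an overhead of $O(n^{3/2+\varepsilon})$, even if the output is empty.

The results carry over to arbitrarily oriented rectangles of bounded aspect ratio. They need no assumption on density, spread or precision.

## 1 Motivation

A fracture network is a collection of flat polygons in $\mathbb R^3$, and meshing it starts with finding the pairs that intersect. Brankovic, Grujic, van Renssen and Seybold [7] motivate their dynamic point location structure with this task. They remark that the near-linear methods for axis-parallel rectangles do not appear to extend to arbitrary orientations, and they turn to the moving segments in a sweeping plane instead. The trapezoidal decomposition of that plane may however change quadratically often, even if no two polygons meet.

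A near-linear algorithm is unlikely without some assumption on the shapes. Hopcroft's problem asks whether one of $n$ points in the plane lies on one of $n$ lines, and partitioning algorithms need $\Omega(n^{4/3})$ time for it [15]. Lifting the lines to distinct heights and extending the points vertically turns it into a disjointness test for needles in $\mathbb R^3$.

We show that excluding needles suffices. The polygons may still form dense stacks with arbitrarily small gaps, so that all their bounding boxes overlap.

### 1.1 Related Work

For segments in the plane, Shamos and Hoey [25] test disjointness in $O(n\log n)$ time, and Bentley and Ottmann [5] report all intersections in $O((n+k)\log n)$ time. Axis-parallel boxes in $\mathbb R^3$ take $O(n\log^2 n+k)$ time [14].

For arbitrary triangles, Pellegrini [23] gave output-sensitive algorithms with an overhead of $O(n^{8/5+\varepsilon})$. Ezra and Sharir [16] lowered this to $O(n^{3/2+\varepsilon})$ by polynomial partitioning. Fatness is known to help in computing depth orders [1, 6], where disjointness is part of the hypothesis. Aronov, de Berg and Gray [4] study ray shooting and intersection searching among fat *solids*, a class that excludes flat polygons.

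Contacts between two edges are the main obstacle. They also arise in testing whether one polyhedral terrain lies above another. Chazelle, Edelsbrunner, Guibas and Sharir [11] reduce that test to grids of lines and solve it in $O(n^{4/3+\varepsilon})$ time, which Chan and Zheng [9] improved to $O(n^{4/3})$. Iacono, Khramtcova and Langerman [18] obtain $O(n\log n)$ for a variant in which one terrain is convex. Another problem with a long-standing $n^{4/3}$ bound, the Euclidean minimum spanning tree in $\mathbb R^3$, recently received a near-linear algorithm [26]. We do not use that work.

### 1.2 Contribution

Our main result is Theorem 5.2, which gives the bounds stated in the abstract. By divide and conquer, it suffices to intersect a red and a blue set whose own intersection graphs are known.

Section 3 covers the red-blue pairs by groups in which one color is known to be the higher one at some point of every overlap. Within a group, intersection becomes a one-sided condition. Section 4 reports the pairs that satisfy such a condition in a grid of lines. Its algorithm follows a minimum vertex cover in a graph of constant size, and an entropy argument shows that this cover is small unless the output is dense. Section 5 reduces triangles to grids by letting hidden parts of edges inherit their intersections from the triangles that hide them. Section 6 gives a bound that does not involve $t$.

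## 2 Basic Definitions, Tools and Properties

We use the real RAM with unit-cost operations on algebraic numbers of constant degree. Triangles are closed and need not be in general position. A triangle is *$\alpha$-fat* if all its angles are at least $\alpha$, for a constant $0<\alpha\le\pi/4$. We write $O^*(f)$ for a bound of $O(f n^\varepsilon)$ that can be achieved for every fixed $\varepsilon>0$, and *polylog* for $\log^{O(1)}n$.

For a set $A$ of triangles, $G(A)$ is its intersection graph and $\|A\|$ is the number of vertices plus edges of $G(A)$. The number of triples in $A$ with a common point is $t(A)$.

### 2.1 Plates and Corners

Fix five directions in $\mathbb R^3$, any three of them linearly independent. By compactness, every plane makes an angle of at least some positive constant with three of them. Hence any two fat triangles have fat projections along a common direction. We treat the five directions separately, call the current one vertical, and decrease $\alpha$ accordingly.

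A *plate* $r$ is a triangle whose vertical projection, the *shadow* $\bar r$, is $\alpha$-fat. Its height over $X\in\bar r$ is $r(X)$. An ordered pair $(r,c)$ is *low* if $r(X)\le c(X)$ for some $X\in\bar r\cap\bar c$. Convexity of $\bar r\cap\bar c$ gives the following.

**Observation 2.1.** *If $r(Y)\ge c(Y)$ for some $Y\in\bar r\cap\bar c$, then $r$ and $c$ intersect if and only if $(r,c)$ is low.*

As in [21], we fix finitely many *standard directions* in the plane, at least one in every angular interval of length $\theta$. The constant $\theta\le\alpha/2$ is chosen in Lemma 3.1. A *corner* of $r$ is a triangle in $\bar r$ with a distinguished apex whose two incident sides have standard directions. These directions are its *type*, and the infinite cone they span at the apex is its *wedge*. For a fixed type, we use affine coordinates in which wedges are upper right quadrants. A corner is then the intersection of its wedge with the halfplane below a line of negative slope.

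For each side $e$ of $\bar r$, we fix a corner $\tau_e$ whose third side is $e$. We choose its angle at either end of $e$ between one half and all of the angle of $\bar r$ there. These three corners contain the incenter of $\bar r$, so they cover $\bar r$.

### 2.2 Cuttings and Partitions

Consider a relation between two sets that is a conjunction of $O(1)$ comparisons $f_i(r)\le g_i(c)$. Range trees write it as a union of products $A'\times B'$, with each element in polylog many products. We also use halfspace reporting in $\mathbb R^2$ and $\mathbb R^3$. A balanced tree of convex hulls provides it with near-linear preprocessing and polylog time per query and reported item.

Below, simplices are relatively open, of any dimension, and possibly unbounded. A hyperplane *crosses* a simplex if it meets the simplex without containing it.

**Theorem 2.2 (Cuttings [10]).** *For weighted hyperplanes in $\mathbb R^d$ and $\rho\ge1$, there is a partition of $\mathbb R^d$ into $O(\rho^d)$ simplices, each crossed by at most a $1/\rho$ fraction of the weight.*

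*For $g$ lines in the plane and a suitable constant $\rho_0$, a hierarchy of such partitions can be computed in $O(g^2)$ time. Each cell has $O(1)$ children, level $j$ has $O(\rho_0^{2j})$ cells crossed by at most $g/\rho_0^j$ lines each, and no line crosses a cell of the last level.*

**Theorem 2.3 (Shallow cuttings [20, 8]).** *Given $g$ lower halfplanes and $\Delta\ge1$, one can compute in $O(g\log g)$ time $O(\lceil g/\Delta\rceil)$ disjoint trapezoids that cover all points lying in at most $2\Delta$ halfplanes. Each trapezoid comes with the list of the $O(\Delta)$ halfplanes that meet it.*

If the lines are degenerate, we first raise them by generic infinitesimals. This does not change which halfplanes contain a real point.

**Theorem 2.4 (Partitions [19], with linearization [2]).** *For each $D$ there is a $\gamma>0$ with the following property. A multiset of $m$ points in $\mathbb R^4$ can be split into classes of size in $[s,2s)$, for any integer $1\le s\le m$. Each class lies in a semialgebraic cell of complexity $O_D(1)$, and every polynomial of degree at most $D$ has non-constant sign on only $O_D((m/s)^{1-\gamma})$ cells. For constant $m/s$, the construction takes $O(m)$ time.*

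We also need the following well-known form of semialgebraic regularity (cf. [3, 12]).

**Lemma 2.5 (Homogeneous Parts).** *Fix a semialgebraic relation $\Phi$ on $\mathbb R^4\times\mathbb R^4$ and $\eta>0$. For every finitely supported distribution $\nu$ on $\mathbb R^4$, there are partitions $\mathcal P,\mathcal Q$ of $\mathbb R^4$ into $O(1)$ semialgebraic sets of complexity $O(1)$ with the following property. For each $P\in\mathcal P$, the parts $Q\in\mathcal Q$ such that $\Phi$ is not constant on $P\times Q$ have total weight at most $\eta$ under $\nu$.*

*Proof.* Lift the first argument to its vector of monomials. Every point of the support then defines $O(1)$ hyperplanes, one for each polynomial in $\Phi$. Take a cutting whose simplices are crossed by weight at most $\eta$, and let $\mathcal P$ consist of their preimages. Classify each second argument by whether $\Phi$ is always true, always false or mixed on each $P\in\mathcal P$. By quantifier elimination, the resulting partition $\mathcal Q$ has constant complexity. ∎

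## 3 Primitives for Fixing the Vertical Order

To apply Observation 2.1, we need a common point of two overlapping shadows and the order of the two plates over it. There may be $\Theta(n^2)$ overlaps, so both must be found for many pairs at once.

### 3.1 Witness Points

De Berg and Gray [6] use witness edges to compare fat objects. We use points, at logarithmically many scales.

**Lemma 3.1 (Witnesses).** *Given sets $A,B$ of plates, one can compute in $O^*(|A|+|B|)$ time products $A'\times B'\subseteq A\times B$ that cover all pairs with overlapping shadows, with each plate in polylog many products. Each product has the following property, possibly with $A'$ and $B'$ exchanged. Every $r\in A'$ has a corner $\tau(r)$, all of one type, and every $c\in B'$ has a point $w(c)\in\bar c$, such that*
$$\bar r\cap\bar c\neq\emptyset\quad\Longrightarrow\quad w(c)\in\tau(r).$$

*Proof.* In this proof, $r$ and $c$ denote the shadows. Let $\kappa>0$ be a small constant that depends on $\alpha$.

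Store the vertices of all shadows in two balanced search trees, one for each coordinate. The *scales* of a vertex $q$ of $c$ are $\operatorname{diam}c$ and the positive distances from the coordinates of $q$ to the keys on their search paths. If two vertices have distance $s>0$, one of them has a scale in $[s/3,s]$. Indeed, in the coordinate in which they differ most, the key of their lowest common ancestor lies between them.

For every vertex $q$ of $c$ and each of its scales $\sigma$, we *mark* the points of $c$ that lie on a square grid of spacing $\kappa\sigma$ and within distance $\sigma/\kappa$ of $q$. This gives $O(\log n)$ marks per shadow.

For every vertex $p$ of $r$, we fix a corner $r_p$ with apex $p$ whose three sides all have standard directions. If $\theta$ is small in terms of $\kappa$, we can choose it to contain every point of $r$ at distance at least $\kappa\operatorname{diam}r$ from the boundary.

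We use two rules, together with their counterparts with $r$ and $c$ exchanged.

* **(W1)** Let $e$ be a side of $r$, and let $q$ be a vertex of $c$ that is extreme in the direction of the inner normal of $e$. If $q$ lies in the wedge of $\tau_e$, take $\tau(r)=\tau_e$ and $w(c)=q$.
* **(W2)** If a mark $w$ of $c$ lies in some $r_p$, take $\tau(r)=r_p$ and $w(c)=w$.

Both rules give the required implication. For (W1), an overlap forces $q$ to lie on the inner side of the line through $e$, and hence in $\tau_e$. There are $O(\log n)$ ways to fix the standard directions involved and the indices of the side, vertex and mark. For each of them, a rule is a union of $O(1)$ conjunctions of comparisons, so range trees yield the products. It remains to show that every overlapping pair satisfies a rule.

The Minkowski difference $r-c$ contains the origin. Let $y$ be a nearest point on its boundary, and let $d=|y|$. Then $y=du$, where $u$ is the outer unit normal of an edge through $y$. Every edge of $r-c$ consists of a translated side of $r$, a translated side of $-c$, or one of each. By symmetry, assume $y\in e-q$, where $e$ is the side of $r$ with outer normal $u$ and $q$ is a vertex of $c$ extreme in direction $-u$. Thus $q$ lies at distance $d$ on the inner side of $e$, and its perpendicular foot lies on $e$.

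If $q\in\tau_e$, then (W1) applies. Otherwise some endpoint $p$ of $e$ sees $q$ at an angle between $\alpha/2$ and $\pi/2$ from $e$. With $s=|p-q|$, we have
$$0<s\sin(\alpha/2)\le d\le s .$$
Shrink $r$ about $p$ to a triangle $r'$ of diameter $\min(\operatorname{diam}r,\Lambda s)$, and shrink $c$ about $q$ to $c'$ in the same way. We claim that, for a large constant $\Lambda\ge1$, the set $r'-c'$ contains every vector $v$ with $|v|\le d$.

Write $v-(p-q)=v_1+v_2$ with $v_1\in r-p$ and $v_2\in q-c$. The sum has length at most $2s$. A fat triangle contains its cone at a vertex up to a distance proportional to its diameter, so it suffices to achieve $|v_1|,|v_2|=O(s)$. The cones of $r-p$ and $q-c$ at the origin have opening at least $\alpha$, and both lie in the halfplane $\{z: z\cdot u\le0\}$. A vector of their sum thus lies in one of them, or between two of their boundary rays that enclose an angle of at most $\pi-2\alpha$. Hence $v-(p-q)$ is a sum of two vectors of length at most $2s/\sin 2\alpha$, one from each cone. If both diameters exceed a suitable multiple of $s$, these vectors can serve as $v_1,v_2$. If not, every choice of $v_1,v_2$ has lengths $O(s)$. This proves the claim.

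The centroids $g$ of $r'$ and $g'$ of $c'$ have distance $O(s)$. For a small constant $\lambda>0$, the claim gives $x\in r'$ and $x'\in c'$ with $(1-\lambda)(x-x')=\lambda(g'-g)$. Put
$$X=(1-\lambda)x+\lambda g=(1-\lambda)x'+\lambda g' .$$
For a constant $\lambda'>0$, this point has distance at least $\lambda'\operatorname{diam}r'$ from the boundary of $r'$, and likewise for $c'$.

The situation is now symmetric. If one diameter is at most $\Lambda s$, let $c$ be the smaller shadow and $\sigma=\operatorname{diam}c$. Otherwise, choose the names so that $q$ has a scale $\sigma\in[s/3,s]$. In both cases $\operatorname{diam}c'\le\operatorname{diam}r'$ and $\sigma\le\operatorname{diam}c'\le3\Lambda\sigma$. For small $\kappa$, some mark $w$ of $c$ lies within $\frac12\lambda'\operatorname{diam}c'$ of $X$. Then $w$ lies in $r'$, at distance at least $\kappa\operatorname{diam}r'$ from its boundary. So $w$ lies in the shrunken copy of $r_p$, which is contained in $r_p$, and (W2) applies. ∎

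### 3.2 Height Searches

Let each plate $r\in A$ have a corner $\tau(r)$, all of one type. For a query point $(X,z)\in\mathbb R^2\times\mathbb R$, a plate $r$ is *present* if $X\in\tau(r)$. A present plate is *below* if $r(X)\le z$, and *above* otherwise.

**Lemma 3.2 (Height Search).** *Suppose $G(A)$ is known.*

*(a) After $O^*(\|A\|)$ preprocessing, the $u$ plates below a query can be reported in $O^*(1+u)$ time.*

*(b) In expected time $O^*(\|A\|+t(A))$, one can compute subsets $A_i\subseteq A$, their graphs $G(A_i)$, and a search structure. A query takes polylog time and returns polylog many $A_i$ that cover the present plates. Each is labeled "above" or "below", correctly for all its present members.*

*Proof.* **Groups.** A range tree on the apices returns the plates whose wedge contains $X$ as polylog many groups. The wedges of a group intersect in a quadrant $Q\ni X$ with apex $o$. A corner that misses $o$ misses $Q$, so we drop its plate from the group. Within $Q$, presence now means containment in a lower halfplane.

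We split the groups further, so that the degrees in $G(A)$ satisfy $\Delta/2<1+\deg r\le\Delta$ for a power of two $\Delta$ common to the group. We rank each group by height over $o$ and build a balanced tree on the ranks $1,\dots,g$. Every plate belongs to polylog many nodes of these trees.

Each node stores the upper envelope of its lines and a shallow cutting of its halfplanes for $\Delta$. For each trapezoid, we build the hierarchy of Theorem 2.2 on its list. For a cell of the hierarchy, the plates whose halfplane contains the cell but not its parent form a *full set* $F$. The *base* of $F$ is the intersection of the cell, the trapezoid and $Q$. If $X$ lies in a trapezoid of a node, then the present plates of that node form $O(\log n)$ full sets whose bases contain $X$.

A list of length $\ell$ contributes $O(\ell^2\log n)$ to $\sum|F|^2$. A node with $m$ plates thus contributes $O(m\Delta\log n)$. By the choice of $\Delta$,
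$$\sum_F|F|^2=O^*(\|A\|). \tag{1}$$

**Searching a group.** Label a position $i\in\{0,\dots,g\}$ "above" if the last present plate of rank at most $i$ exists and is above, and "below" otherwise. The envelopes find this plate in polylog time. Binary search finds a position $i$ labeled "below" such that $i=g$ or plate $i+1$ is present and above.

Call an interval of ranks *light* if $X$ lies in a trapezoid of each of its $O(\log n)$ canonical nodes. An interval that is not light has more than $2\Delta$ present plates. Binary search finds $j\ge i$ such that $(i,j]$ is light, and $j=g$ or $(i,j+1]$ is not light.

We claim that every present plate $r$ of rank greater than $j$ is above. Suppose $r$ is below. At least $2\Delta-1$ present plates are ranked strictly between plate $i+1$ and $r$. By Observation 2.1, those that are below intersect plate $i+1$, and those that are above intersect $r$. But these two plates have at most $2\Delta-2$ neighbors in total, a contradiction.

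Symmetrically, we find a light interval $(j',i]$ such that all present plates of rank at most $j'$ are below. The present plates of the group are now covered by $O(\log n)$ labeled nodes and $O(\log^2n)$ full sets. Part (a) follows by halfplane reporting in the nodes labeled "below" and halfspace reporting in the full sets.

**Splitting full sets.** For (b), the graphs of the nodes are obtained by scanning adjacency lists. For the full sets we use vertex-sensitive cuttings, following Chazelle [10]. Let $t_F$ count the triples of $F$ whose planes meet in exactly one point, lying over the base. Such a point belongs to all three plates. For a fixed node and level of the hierarchies, the bases are disjoint, so $\sum_Ft_F=O^*(t(A))$.

Split the vertical prism over the base into $O(1)$ simplices. We refine them in levels, keeping each simplex of level $j$ crossed by at most $g_j=|F|/\rho^j$ planes, until $g_j<1$. Here $\rho$ is a large constant. To refine a simplex, sample each crossing plane with probability $\min(1,\Theta(\rho\log\rho)/g_j)$ and triangulate the arrangement of the sample inside the simplex. Repeat until the sample has size $O(\rho\log\rho)$ and the bound $g_{j+1}$ holds. By the $\varepsilon$-net theorem [17], a trial succeeds with constant probability.

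If $h$ planes have $t'$ triples that meet in a single point of a simplex, they cut it into $O(1+h^2+t')$ faces, as one sees by counting plane by plane. The triangulation has size of the same order. The expected number $n_j$ of simplices on level $j$ therefore satisfies
$$n_{j+1}\le O(\rho^2\log^2\rho)\,n_j+O_\rho(t_F/g_j^3).$$
So $n_{j+1}g_{j+1}^2\le O(\log^2\rho)\,n_jg_j^2+O_\rho(t_F)$. There are $O(1+\log_\rho n)$ levels, and for large $\rho$ we obtain $n_jg_j^2=O^*(|F|^2+t_F)$.

For each simplex, take the planes that cross its parent but not the simplex itself. On level $0$, take all planes that do not cross it. They form two sets $A_i$, one above and one below all queries in the simplex. These sets have size $O(g_j)$, and we compute their graphs by testing all pairs. A query descends through the levels and collects these sets. Summing over $F$ with (1) proves (b). ∎

## 4 Counting Low Pairs in Grids of Lines

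We represent a line in $\mathbb R^3$ by a point of $\mathbb R^4$, after a generic choice of the horizontal axes. Low pairs of lines are defined as for plates.

A *grid* consists of red lines, blue lines and a convex set $W\subseteq\mathbb R^2$ with two properties. The projections of any red and any blue line cross in a single point, which lies in $W$. The projections of two lines of the same color are equal or disjoint within $W$.

If three disjoint chords of $W$ have a common transversal in $W$, the middle one separates the other two. Hence the lines of one color have a linear order in which every line of the other color meets them. We break ties arbitrarily. A *strip* is a set of consecutive lines. The *box* of a red and a blue strip is the convex hull of their crossing points. It is a quadrilateral, a segment or a point, bounded by the first and last lines of the two strips.

**Lemma 4.1 (Box Count).** *Given $h$ disjoint red strips and $h$ disjoint blue strips, a bivariate polynomial $f$ of constant degree has non-constant sign on $O(h)$ of the $h^2$ boxes.*

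*Proof.* On such a box, $f$ vanishes somewhere but not everywhere. Call a strip *thin* if all its lines have the same projection, and *thick* otherwise. A point lies in at most two thick strips of each color.

The box of two thin strips is a point. The boxes of one thin strip lie on a line, on which $f$ vanishes identically or has $O(1)$ roots. Thin strips thus contribute $O(h)$ boxes.

Now consider boxes of two thick strips. The polynomial vanishes identically on $O(1)$ lines, which bound $O(h)$ of these boxes. It has $O(h)$ roots on the other bounding lines, each in at most four of these boxes. Every remaining box with a zero contains one of the $O(1)$ connected components of the zero set in its interior. ∎

Fix $\varepsilon\in(0,1)$. The following algorithm uses constants $D$, $K$ and $N$, where $N$ is a power of $K$. Its input is a grid with $m$ lines of each color, where $m$ is also a power of $K$. We *pad* a set of lines with copies that are moved vertically so far that they occur in no low pair.

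> **Algorithm 1: Grid-Report**
>
> 1. If $m<N$, test all pairs and stop.
> 2. Split each color into $K$ strips of $m/K$ lines. Split each strip into classes by Theorem 2.4, with $s=m/N$.
> 3. Call a pair of a red class $R$ and a blue class $C$ *suspicious* if some line $r$ in the cell of $R$ and some line $c$ in the cell of $C$ satisfy $r(X)\le c(X)$ at a common point $X$ of their projections in the box of the two strips.
> 4. Form a bipartite graph in which every suspicious pair $(R,C)$ is an edge between the vertices $(R,\text{strip of }C)$ and $(C,\text{strip of }R)$. Compute a minimum vertex cover $U$.
> 5. If $|U|>K^\varepsilon N$, test all pairs and stop.
> 6. For each strip, collect the lines of the classes that $U$ pairs with it. Split them into groups of $m/K$ lines, padding the last one, and recurse on each group together with the strip.

Steps 3 and 4 take constant time by quantifier elimination. Every low pair lies in a suspicious pair of classes, so the algorithm is correct. The next lemma pays for Step 5.

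**Lemma 4.2 (Large Covers).** *One can choose $D$, an arbitrarily large $K$, $N$ and $\delta>0$ so that $|U|>K^\varepsilon N$ implies that the grid has at least $\delta m^2$ low pairs.*

We use the chain rule to find a scale at which the position of a suspicious crossing is almost independent of either class. A similar use of the chain rule is known from correlation rounding [24]. At that scale, two suspicious pairs in one box can exchange their partners.

*Proof.* Let $\eta=1/100$, and let $D$ bound the degrees in Lemma 2.5 for the relation "low". We then choose integers $h$, $T$, $L$ and $N$, in this order and each sufficiently large, and set $K=T^L$.

By Kőnig's theorem, the graph of Step 4 has a matching $M$ with $|M|>K^\varepsilon N$. So $M$ is a set of suspicious pairs in which the partners of any one class lie in distinct strips. There are at most $N$ classes of each color.

Draw $(R,C)$ uniformly from $M$. Write the index of the strip of $C$ in base $T$ as $a_1\dots a_L$, with the most significant digit first. Write the index of the strip of $R$ as $b_1\dots b_L$.

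**Many digits are hard to predict.** Let $\iota_x=-\log_T\Pr[a_x\mid R,a_{<x}]$, evaluated at the values drawn. Call position $x$ *rare* if $\iota_x\ge\varepsilon/4$. Since the partners of $R$ lie in distinct strips, $\sum_x\iota_x=\log_T\deg_M(R)$. With probability at least $7/8$ we have $\deg_M(R)\ge K^\varepsilon/8$, and then $\sum_x\iota_x\ge3\varepsilon L/4$.

A digit has $T$ values, so $\Pr[\iota_x>1+z]\le T^{-z}$ and $\mathbb E\max(\iota_x-1,0)\le1/\ln T$. For large $T$, Markov's inequality bounds $\sum_x\max(\iota_x-1,0)$ by $\varepsilon L/4$ with probability at least $7/8$. Thus, with probability at least $3/4$, we have $\sum_x\min(\iota_x,1)\ge\varepsilon L/2$, and at least $\varepsilon L/4$ positions are rare.

The same holds for the digits $b_y$, conditioned on $(C,b_{<y})$. Draw $x,y\in\{1,\dots,L\}$ uniformly and independently of everything else. Both are rare with probability at least $\varepsilon^2/32$.

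**Choosing a scale.** For each position $x$, let $\lambda_x$ indicate whether it is rare. Form a list of $h$ digits by placing $a_x$ at a uniformly random index $i_x$. Draw the other entries independently from the distribution of $a_x$ given $(R,a_{<x},\lambda_x)$. Let $Y_x$ consist of $\lambda_x$ and the list. The entries are conditionally independent and identically distributed, so $i_x$ is uniform given $(R,a_{<x},Y_x)$. Define $j_y$ and $Y'_y$ in the same way from $b_y$ and $C$, with fresh randomness.

The probability that $x$ is rare and two given entries agree is at most $T^{-\varepsilon/4}$. Hence both lists are free of repetitions with probability at least $\varepsilon^2/32-h^2T^{-\varepsilon/4}\ge\varepsilon^2/64$.

Let $H$ and $I$ denote entropy and mutual information, with natural logarithms. The pair $(i_x,Y_x)$ is generated from $(R,a_{\le x})$ and fresh randomness. For fixed $y$, data processing and the chain rule give
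$$\sum_{x=1}^L I(i_x;Y'_y\mid R,a_{<x},Y_x)\le\sum_{x=1}^L I(a_x;Y'_y\mid R,a_{<x})\le H(Y'_y)\le1+h\ln T .$$
For the random positions, put $i=i_x$, $j=j_y$ and $\Omega=(x,y,a_{<x},b_{<y},Y_x,Y'_y)$. Since $R$ determines $b_{<y}$, we get
$$\ln h-H(i\mid R,\Omega)\le(1+h\ln T)/L ,$$
and likewise for $j$ given $(C,\Omega)$.

The number of values of $\Omega$ does not depend on $N$. So there is a $p_0>0$, independent of $N$, such that the values of probability below $p_0$ have total probability at most $\varepsilon^2/256$. For large $L$, Markov's inequality now yields a value $\omega$ of probability at least $p_0$ whose lists are free of repetitions and for which, conditioned on $\Omega=\omega$,
$$\big(\ln h-H(i\mid R)\big)+\big(\ln h-H(j\mid C)\big)\le\eta^2 . \tag{2}$$

We condition on $\Omega=\omega$ from now on. Appending the entries of the first list to $a_{<x}$ gives $h$ distinct prefixes, which define $h$ disjoint blue strips. The class $C$ lies in the $i$-th of them. Likewise, $R$ lies in the $j$-th of $h$ disjoint red strips. In particular, $C$ determines $i$ and $R$ determines $j$.

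Let $\mu$ and $\nu$ be the distributions of $R$ and $C$. Since degrees in $M$ are at most $K$, every class has probability at most $K/(Np_0)$.

We have $H(i,j)=H(j)+H(i\mid j)\ge H(j\mid C)+H(i\mid R)$. By (2) and Pinsker's inequality, $(i,j)$ is within total variation distance $\eta$ of uniform.

Let $(R',C')$ be a conditionally independent copy of $(R,C)$ given $(i,j)$. Then
$$I(R;C')=I(R;i)+I(j;C'\mid i)+I(R;C'\mid i,j)\le I(R;i)+I(j;C)\le\eta^2 .$$
So the distribution of $(R,C')$ is within distance $\eta$ of $\mu\otimes\nu$.

**Exchanging partners.** Represent each class by one of its lines, and apply Lemma 2.5 to $\nu$. Let $P(R)$ and $Q(C)$ be the parts that contain the representatives. A class is *split* if its cell is not contained in its part. By Theorem 2.4, only $O(N(K/N)^\gamma)$ classes are split. For large $N$, they have probability at most $\eta$ under each of $\mu$ and $\nu$.

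For parts $P$ and $Q$, let $Z_{PQ}$ be the set of points $X\in\mathbb R^2$ over which some $r\in P$ and $c\in Q$ pass with $r(X)\le c(X)$. These are $O(1)$ semialgebraic sets of constant complexity. They satisfy
$$Z_{PQ}\cap Z_{P'Q'}\subseteq Z_{PQ'}\cup Z_{P'Q}, \tag{3}$$
because the lower of the two red lines over $X$ is not higher than either blue line.

Call one of the $h^2$ boxes *clean* if each $Z_{PQ}$ contains it or misses it. By Lemma 4.1, at most $\eta h^2$ boxes are not clean when $h$ is large. With probability at least $1-6\eta$, the box with indices $(i,j)$ is clean and none of $R,C,R',C'$ is split.

In that event, both $Z_{P(R)Q(C)}$ and $Z_{P(R')Q(C')}$ meet the box, since both pairs are suspicious. So both contain it. By (3), one of $Z_{P(R)Q(C')}$ and $Z_{P(R')Q(C)}$ is nonempty. By symmetry, the first is nonempty with probability at least $1/2-3\eta$.

Now draw $(R,C)$ from $\mu\otimes\nu$. With probability at least $1/2-4\eta$, the product $P(R)\times Q(C)$ contains a low pair. With probability at least $1/2-7\eta>1/3$, it consists entirely of low pairs and neither class is split. This event comprises at least $\frac13(Np_0/K)^2$ pairs of classes, each with at least $(m/N)^2$ low pairs of input lines. We may take $\delta=p_0^2/(3K^2)$. ∎

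A *piece* is a point or a non-vertical open segment in $\mathbb R^3$.

**Lemma 4.3 (Pieces).** *Consider $m$ red and blue pieces, where the projections of two pieces of the same color are equal or disjoint. The $u$ low red-blue pairs whose projections meet in exactly one point can be reported in $O((m+u)m^{\varepsilon'})$ time, for any fixed $\varepsilon'>0$.*

*Proof.* First consider a grid, padded to the form that Algorithm 1 requires. Step 6 makes at most $2K+2|U|K/N\le4K^{1+\varepsilon}$ calls, so all calls have total size $O(m^{1+\varepsilon+\log_K4})$. A low pair is passed to at most two children, so it reaches at most $m^{\log_K2}$ terminal calls. By Lemma 4.2, Step 5 costs $O(1)$ per low pair of the call. For small $\varepsilon$ and large $K$, this gives the bound for grids.

The reduction to grids is that of [11]. Support each point piece by a horizontal line, using one generic direction per color. Build a segment tree on the first coordinate, whose leaves are the endpoint coordinates and the open intervals between them.

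The red pieces stored at a node span its slab, and their projections are linearly ordered there. Inside the slab, a blue piece stored at this node or below it crosses an interval of this order. We split this interval into $O(\log m)$ canonical intervals. A canonical interval and the blue pieces assigned to it form a grid, with $W$ the convex hull of their crossings. Indeed, $W$ lies in the slab and between the two extreme red pieces, where each supporting line coincides with its piece.

We repeat this with the colors exchanged. The grids have total size $O(m\log^2m)$, and every crossing pair occurs in one or two of them. ∎

## 5 From Grids to Intersection Graphs

Sides of shadows of one color may cross quadratically often, so Lemma 4.3 does not apply to them directly. We keep only parts of the sides. Intersections on the other parts are inherited from a *parent* plate, and we ensure that no plate has many children.

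**Lemma 5.1 (Low Pairs).** *Given sets $A,B$ of plates with $G(A)$ and $G(B)$, the $u$ low pairs of $A\times B$ can be reported in $O^*(\|A\|+\|B\|+u)$ time.*

*Proof.* Number the sides of each shadow. Consider the sides $e$ in $A$ with a fixed number and a fixed type of $\tau_e$. In the coordinates of this type, $\tau_e$ is the lower left half of the axis-parallel rectangle with diagonal $e$. Two segment trees, one per axis, partition each such rectangle into $O(\log^2n)$ canonical rectangles. Canonical rectangles with the same pair of depths are equal or disjoint.

Fix a canonical rectangle $Q$ and the plates assigned to it whose side $e$ meets $Q$. Inside $Q$, each of their shadows coincides with the halfplane below its side. All these shadows contain the lower left vertex $o$ of the closure of $Q$. We process the plates in rounds.

> **Algorithm 2: Expose** (one round)
>
> Start with no active plates, and handle the plates $r$ by increasing height over $o$.
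>
> 1. Consider the halfplanes of the active plates that are not adjacent to $r$ in $G(A)$. The part of $e\cap Q$ outside them is the *exposed segment* of $r$.
> 2. Each halfplane covers a ray of the line through $e$, or all or none of it. So at most two of them cover the rest of $e\cap Q$. Make their plates *parents* of $r$.
> 3. Activate $r$. If a plate now has four children from this round, deactivate it, discard its exposed segment, and defer it to the next round.

Every plate chooses at most two parents, so at most half of the plates are deferred and there are $O(\log n)$ rounds. We keep the upper envelope of the active lines in the structure of Overmars and van Leeuwen [22], and remove the neighbors of $r$ temporarily in Step 1. Over all rectangles this takes $O^*(\|A\|)$ time.

A *layer* consists of the exposed segments with the same number, type, pair of depths and round. There are polylog many layers, and the following holds.

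* **(E1)** Every plate has polylog many children and exposed segments.
* **(E2)** If a point $X$ on a side of $\bar r$ lies in none of that side's exposed segments, then $X\in\bar r'$ and $r'(X)<r(X)$ for some parent $r'$. This follows from Observation 2.1, since $r'$ is disjoint from $r$ and not higher over $o$.
* **(E3)** Two exposed segments of one layer meet only if their plates are adjacent in $G(A)$. Indeed, they come from the same rectangle, and the earlier plate was still active when the later one was handled.

Cut each exposed segment at its endpoints and at the endpoints of its intersections with the other segments of its layer. The resulting points and open segments of a layer are equal or disjoint. We lift them to their plates and obtain pieces. By (E1) and (E3), there are $O^*(\|A\|)$ pieces, and the adjacency lists yield them within the same time. We treat $B$ in the same way, with the vertical axis reversed.

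We report low pairs in three phases.

1. For every vertex of every plate, find the plates of the other color that form a low pair with it at that vertex. Apply Lemma 3.2(a), or its mirror image, to the corners $\tau_e$ of each number and type.
2. Apply Lemma 4.3 to every pair of a red and a blue layer.
3. For each pair $(r,c)$ found, test $(r_1,c)$ for all children $r_1$ of $r$, and $(r,c_1)$ for all children $c_1$ of $c$. Treat newly found low pairs in the same way, each only once.

Each low pair is reported $O(1)$ times in the first two phases and causes polylog many tests in the third. This gives the time bound.

It remains to show that no low pair is missed. The *gap* of a low pair is the maximum of $c(X)-r(X)$ over $\bar r\cap\bar c$. Take a missed pair of largest gap, and an extreme point $X$ of $\bar r\cap\bar c$ that attains it. By the first phase, $X$ is not a vertex of either shadow. So it is a crossing of two non-parallel sides. By the second phase, $X$ is not exposed on both of them.

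Say it is not exposed on the side of $\bar r$. By (E2), some parent $r'$ of $r$ forms a low pair with $c$ of strictly larger gap. That pair was found, so the third phase found $(r,c)$, a contradiction. ∎

We can now combine the three sections.

**Theorem 5.2.** *Let $S$ be a set of $n$ $\alpha$-fat triangles in $\mathbb R^3$, of which $k$ pairs and $t$ triples have a common point. For any fixed $\alpha,\varepsilon>0$, the graph $G(S)$ can be computed in expected time*
$$O\big((n+k+t)\,n^\varepsilon\big).$$
*Whether $k=0$ can be decided in expected time $O(n^{1+\varepsilon})$. The output is always correct.*

*Proof.* Split $S$ into two halves and compute their graphs recursively. For each of the five directions, let $A$ and $B$ consist of the triangles of the two halves that are plates for this direction. It suffices to find the intersecting pairs of $A\times B$.

Apply Lemma 3.1, and consider a product $A'\times B'$, say with the corners in $A'$. Build the structure of Lemma 3.2(b) on $A'$. For every $c\in B'$, query it with the point of $c$ over $w(c)$. For a subset $A_i$, let $B_i$ consist of the plates whose query returned $A_i$ with the label "above".

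If $r\in A_i$ and $c\in B_i$ have overlapping shadows, then $w(c)\in\tau(r)$. So $r$ is present for the query, and it is higher than $c$ over $w(c)$. By Observation 2.1, the low pairs of $A_i\times B_i$ are exactly its intersecting pairs, and Lemma 5.1 reports them. The label "below" is handled with the colors exchanged. Every intersecting pair is found, since its shadows overlap and the returned subsets cover all present plates.

Each plate lies in polylog many products $A'\times B'$, and each querying plate lies in polylog many sets $B_i$. The graphs of $A'$ and $B_i$ are obtained by scanning adjacency lists. Lemma 3.2(b) bounds $\sum\|A_i\|$, and every intersecting pair occurs in polylog many products $A_i\times B_i$. The merge therefore takes expected time $O^*(n+k+t)$. Summing over the $O(\log n)$ levels of the recursion proves the first claim.

To decide whether $k=0$, we stop as soon as a pair is reported or the condition of Step 5 in Algorithm 1 holds. In the latter case, Lemma 4.2 certifies a low pair, and hence an intersection. Until then, all terms that depend on the output vanish. ∎

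**Corollary 5.3.** *Theorem 5.2 also holds for objects given as unions of $O(1)$ fat triangles, in particular for rectangles of bounded aspect ratio. For triangles in general position, all vertices and edges of the arrangement can be computed within the same bound.*

*Proof.* The triangles of the objects have $O(n+k)$ pairs and $O(n+k+t)$ triples with a common point. For the second claim, run a plane sweep [5] on the intersection segments within each triangle. ∎

## 6 Pairs vs Triples – Bounds in the Size of the Graph Alone

The term $t$ is often dominated by $n+k$. It vanishes when we intersect two families that each consist of disjoint triangles. It is $O(n+k)$ for two embedded surface meshes of bounded vertex degree, and $O(k)$ if the intersection graph has bounded arboricity [13]. In these cases, Theorem 5.2 takes $O^*(n+k)$ time. In general, we can trade $t$ for a polynomial factor.

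**Proposition 6.1.** *The graph $G(S)$ can be computed in expected time $O^*(n^{1/2}(n+k)^{3/4})$, regardless of $t$.*

*Proof.* Triples enter only through the splitting of full sets in Lemma 3.2(b). All queries are known in advance, so let $q_F$ count those that reach $F$. We stop refining at the first level $j$ with $\rho^j\ge(q_F/|F|)^{1/2}$, unless the refinement ends earlier. Each querying plate is tested directly against the plates whose planes still cross its simplex.

Level $j$ has $O^*(\rho^{3j})$ simplices, so the cost for $F$ is
$$O^*\big(|F|^2\rho^j+q_F|F|/\rho^j+q_F\big)=O^*\big(|F|^2+q_F+|F|^{3/2}q_F^{1/2}\big).$$
We have $\sum q_F=O^*(n)$, and $\sum|F|^2=O^*(n+k)$ by (1). The claim follows from the Cauchy–Schwarz inequality and $\sum|F|^3\le(\sum|F|^2)^{3/2}$. ∎

We do not obtain $O^*(n+k)$ for all inputs. Applied to $\sqrt n$ huge triangles and $n$ tiny ones, such a bound would detect an incidence between $\sqrt n$ planes and $n$ points in near-linear time. We also leave open curved objects such as disks, and updates to $S$. The constants in Lemma 4.2 are very large, so the algorithm is not meant for practical use in its present form.
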